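\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Examples}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\lk}{lk}

\title[The gap between genus and stable 4-genus]{The gap between the genus and the stable 4-genus of alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The genus and the stable topological 4-genus of a prime alternating knot either agree or differ by at least $1/2$, and the non-zero differences are dense in $[1/2,\infty)$. For composite alternating knots there is no gap at all.
\end{abstract}
\maketitle

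\section{Introduction}
Let $g_t(K)$ and $g_s(K)$ be the least genus of an oriented locally flat, respectively smooth, surface in $B^4$ bounded by the knot $K$. Both numbers lie between the signature bound $|\sigma(K)|/2$ of \cite{KT} and the Seifert genus $g(K)$. Livingston \cite{Liv} introduced their stable versions $\widehat{g}_t(K)$ and $\widehat{g}_s(K)$, the limits of $g_t(K^m)/m$ and $g_s(K^m)/m$, where $K^m$ is the connected sum of $m$ copies of $K$. We are concerned with the differences
\[
\delta_t(K)=g(K)-\widehat{g}_t(K)\quad\geq\quad \delta_s(K)=g(K)-\widehat{g}_s(K).
\]
A knot is \emph{homogeneous} if it has a diagram in which each block of the Seifert graph carries crossings of one sign only \cite{Cr}. Alternating knots and positive knots are examples. Baader and Lewark \cite{BL} proved $\delta_t\geq 1/3$ for prime homogeneous knots that are neither positive nor negative. Refining \cite{Ba}, they obtained $1/2$ when a minimal Seifert surface contains curves of framings $1$ and $-1$. For the twist knots $K_n$, Iltgen \cite{Il} obtained $\delta_t\geq1/2$ when $x^2-(4n+1)y^2=-1$ is solvable in integers. He also showed $\delta_t(K_n)\leq 1/2+6/(2n+7)$, so that no constant larger than $1/2$ can replace $1/3$. We prove the bound with this optimal constant, for all prime homogeneous knots whose signature allows it.

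\begin{theorem}\label{thm:gap}
Let $K$ be a prime homogeneous knot. If $|\sigma(K)|=2g(K)$, then $\delta_t(K)=0$. Otherwise $\delta_t(K)\geq 1/2$.
\end{theorem}

The second case contains all knots covered by the theorem of Baader and Lewark, and also the prime positive knots of non-maximal signature. Our main result is that there is no further gap.

\begin{theorem}\label{thm:dense}
For every real $x\geq 1/2$ there is a sequence of prime alternating knots along which both $\delta_t$ and $\delta_s$ converge to $x$. For $x=1/2$, the knots can be chosen of any fixed genus $g\geq1$. Consequently, the closure of the set of values of $\delta_t$ on prime alternating knots is exactly
\[
\{0\}\cup[1/2,\infty).
\]
\end{theorem}

The remaining hypothesis, primality, cannot be dropped in either category, whatever the constant.

\begin{theorem}\label{thm:composite}
For positive $N\equiv 3\pmod 6$, let $P_N$ be the connected sum of the pretzel knots $P(N^2,N^2,N^2)$ and $P(-N,-N,-N)$, an alternating knot of genus two and signature zero. There is a constant $C$ such that
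\[
1/N\leq\delta_s(P_N)\leq\delta_t(P_N)\leq C/N .
\]
Consequently, the values of $\delta_t$ on all alternating knots are dense in $[0,\infty)$, and so are those of $\delta_s$.
\end{theorem}

The existence of knots with arbitrarily small positive $\delta_t$ was left open in \cite{BL}. Livingston \cite[Section 7.1]{Liv} announced satellite knots with this property for $\delta_s$, and his method, like ours, is topological. The point of Theorem~\ref{thm:composite} is that alternating knots suffice. We do not decide whether the value $1/2$ is attained in Theorem~\ref{thm:gap}, nor whether $\delta_s$ has a gap above zero on prime alternating knots.

Theorem~\ref{thm:gap} combines Freedman's disc theorem and the arithmetic lemma of \cite{BL} with one new observation: two copies of an indefinite Seifert form of rank two are isometric to their negative. Theorems~\ref{thm:dense} and~\ref{thm:composite} rest on Casson--Gordon signatures, used as in Gilmer's genus bound \cite{Gi}. We average them over whole subspaces of characters, extending Iltgen's averaging over the multiples of one character.

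\section{Proofs of the main theorems}
Let $\Sigma$ be a Seifert surface of a knot $K$, with Seifert form $A$. We write $Q=A+A^\top$ and $\omega=A-A^\top$. The form $\omega$ is unimodular, $\det Q$ is odd, and a simple closed curve in the class $x$ has framing $A(x,x)$. The same letters denote the forms of the boundary connected sum $\Sigma^m$. We lower the genus in two standard ways.
\begin{itemize}
\item[(F)] Call $v_1,\dots,v_r,w_1,\dots,w_r\in H_1(\Sigma)$ a \emph{trivial system of size $r$} if
\[
A(v_i,v_j)=0,\qquad A(v_i,w_j)=\delta_{ij},\qquad A(w_j,v_i)=0
\]
for all $i,j$. Its span has trivial Alexander polynomial, so Freedman's theorem gives $g_t(K)\leq g(\Sigma)-r$; see \cite[Theorem 1]{FL}.
\item[(S)] If $\Sigma$ contains an unlink of $r$ homologically independent curves of framing zero, then ambient surgery gives $g_s(K)\leq g(\Sigma)-r$.
\end{itemize}
Theorem~\ref{thm:gap} needs three lemmas. The first is a variant of \cite[Lemma 3]{BL}.

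\begin{lemma}\label{lem:diagram}
Let $\Sigma$ be the canonical Seifert surface of a prime homogeneous knot diagram $D$. Then $Q$ is definite, or $Q(x,y)=1$ for some $x,y\in H_1(\Sigma)$.
\end{lemma}
\begin{proof}
If the Seifert graph has no cut vertex, then $D$ is special and all its crossings have the same sign. In this case $Q(x,x)=\pm\sum_c x_c^2$, where $x_c$ counts algebraically how often $x$ runs through the band at the crossing $c$. So $Q$ is definite.

Otherwise, let the Seifert circle $S$ be a cut vertex. Partition the crossings at $S$ according to the component of the Seifert graph minus $S$ to which they lead. Suppose no two parts interleave along $S$. Then some part consists of consecutive crossings. The arc of $S$ that it spans, together with the corresponding component, meets the rest of $D$ only at the two ends of the arc. This contradicts the primality of $D$.

So two parts interleave, and by planarity they lie on opposite sides of $S$. They yield simple closed curves $\gamma,\gamma'\subset\Sigma$ that intersect once, in the disc bounded by $S$. The surface $\Sigma$ is a Murasugi sum along this disc, and the curves lie in different summands. Hence one of $A(\gamma,\gamma')$ and $A(\gamma',\gamma)$ is $0$ and the other is $\pm1$.
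\end{proof}

\begin{lemma}\label{lem:reduce}
Suppose $Q$ is indefinite and not divisible by any prime. Then there are $e,f\in H_1(\Sigma)$ with $\omega(e,f)=1$ such that the binary quadratic form $A(x,x)$ on $\langle e,f\rangle$ is indefinite and primitive.
\end{lemma}
\begin{proof}
If $\omega(e,f)=1$, the middle coefficient $Q(e,f)$ is odd, so only odd primes matter for primitivity. This settles the case of rank two. In higher rank we may assume, replacing $A$ by $-A^\top$ if necessary, that $Q$ is negative definite on some plane. Choose a primitive $e$ with $a=A(e,e)>0$, and $f_0$ with $\omega(e,f_0)=1$. Then $H_1(\Sigma)=E\oplus\Z f_0$, where $E=\ker\omega(e,\cdot)$.

Let $\ell$ be an odd prime, and suppose that the quadratic form vanishes modulo $\ell$ on $f_0+E$. For every $x\in E$, the polynomial $s\mapsto A(f_0+sx,f_0+sx)$ then has at least three roots in $\F_\ell$, so its coefficients vanish. This forces $\ell\mid Q$, which is excluded. By the Chinese remainder theorem, there is thus an $f_1\in f_0+E$ such that no odd prime divides both $a$ and $A(f_1,f_1)$. The hyperplane $E\otimes\mathbb{R}$ meets the negative plane non-trivially, so $A(y,y)<0$ for some $y\in E$. Take $f=f_1+say$ with $s$ large.
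\end{proof}

\begin{lemma}\label{lem:ranktwo}
Let $A$ be a Seifert form on $H=\Z^2$ whose quadratic form is indefinite and primitive. For every $r\geq1$, the group $H^{4r}$ contains a trivial system of size $2r-1$. If $A$ has the matrix $\left(\begin{smallmatrix}p&1\\0&-n\end{smallmatrix}\right)$, it contains one of size $2r$.
\end{lemma}
\begin{proof}
Define an endomorphism $Z$ of $H$ by $A(u,v)=\omega(u,Zv)$. Its adjoint with respect to $\omega$ is $1-Z$, its trace is $1$, and its determinant is $\det A$. Put $k=-\det A$. Since $\det Q=-4k-1$ is negative, $k\geq0$. For $\alpha=x+yZ$ with $x,y\in\Z$, let $\bar\alpha=x+y(1-Z)$. Then
\[
A(\alpha u,v)=A(u,\bar\alpha v),\qquad \alpha\bar\alpha=x^2+xy-ky^2 .
\]
By \cite[Lemma 4]{BL}, the equation $\sum_{i=1}^2(x_i^2+x_iy_i-ky_i^2)=-1$ has an integer solution for each $k>0$. For $k=0$, one solution is $(x_1,y_1,x_2,y_2)=(1,-2,0,0)$. So there are $\alpha,\beta\in\Z[Z]$ with $\alpha\bar\alpha+\beta\bar\beta=-1$. The endomorphism
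\[
\Phi=\begin{pmatrix}\alpha&-\bar\beta\\ \beta&\bar\alpha\end{pmatrix}
\]
of $H^2$ satisfies $\bar\Phi^\top\Phi=-1$, that is, $A(\Phi u,\Phi v)=-A(u,v)$. Let it act diagonally on $H^{2r}$. Whenever $x_1,\dots,x_s,y_1,\dots,y_s\in H^{2r}$ satisfy
\begin{equation}\label{eq:dual}
A(x_i,y_j)=\delta_{ij},\qquad A(y_j,x_i)=0,
\end{equation}
the vectors $v_i=(x_i,\Phi x_i)$ and $w_i=(y_i,0)$ form a trivial system of size $s$ in $H^{4r}$.

For the special matrix, the given bases of the $2r$ summands satisfy \eqref{eq:dual}. In general, primitivity provides $a,b\in H$ for which $A(a,a)=\omega(a,Za)$ and $A(b,b)=\omega(b,Zb)$ are coprime. For $1\leq i<2r$, let $x_i$ have the entry $a$ in position $i$, the entry $b$ in position $i+1$, and zeros elsewhere. Modulo any prime, one of the pairs $(a,Za)$ and $(b,Zb)$ is linearly independent. Considering the first, respectively last, index that occurs in a relation, we see that all the vectors $x_i,Zx_i$ are independent modulo that prime. They therefore extend to a basis of $H^{2r}$. As $\omega$ is unimodular, there are $y_j$ with $\omega(x_i,y_j)=\delta_{ij}$ and $\omega(y_j,Zx_i)=0$. This is \eqref{eq:dual}.
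\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The first case is the signature bound. In the second case, take a homogeneous diagram of $K$ with the fewest crossings. It is prime, because $K$ is prime and the factors of a homogeneous diagram are homogeneous. Its canonical surface has minimal genus \cite{Cr}, so $Q$ is indefinite. Lemmas~\ref{lem:diagram}--\ref{lem:ranktwo} and (F) give $g_t(K^{4r})\leq 4r\,g(K)-(2r-1)$ for all $r$.
\end{proof}

For lower bounds on $g_t$ we recall the invariant of Casson and Gordon \cite{CG2}. Let $M$ be a closed oriented 3-manifold. A homomorphism $\psi=(\chi,\phi)\colon H_1(M)\to\Q/\Z\times\Z$ defines local coefficients $\C(t)$, on which $\gamma$ acts by $e^{2\pi i\chi(\gamma)}t^{\phi(\gamma)}$. There is a rational number $\rho(M,\psi)$, additive under disjoint union and odd under reversal of orientation, such that
\[
\rho(\partial X,\psi)=\sigma_\psi(X)-\sigma(X)
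\]
whenever $\psi$ extends over a compact oriented topological 4-manifold $X$. Here $\sigma_\psi(X)$ is the signature of the twisted intersection form at $t=1$, taken as the mean of the two one-sided limits along the unit circle.

For a knot $K$, let $Y$ be the double branched cover, $M$ the double cover of the zero surgery, and $\phi$ the projection $H_1(M)=H_1(Y)\oplus\Z\to\Z$. A character $\chi$ of $H_1(Y)$, extended by zero on the meridian, defines $\rho(K,\chi)=\rho(M,(\chi,\phi))$. Fix an odd prime $q$, regard $\F_q$ as a subgroup of $\Q/\Z$, and put $V(K)=\Hom(H_1(Y),\F_q)$. We use three properties.
\begin{itemize}
\item[(a)] $\rho(K\#K',\chi\oplus\chi')=\rho(K,\chi)+\rho(K',\chi')$, by \cite{Lit}.
\item[(b)] Let $M$ be $qn$-surgery on the unknot, and let $\psi$ send the meridian to $(x/q,0)$ with $0\leq x<q$. Then $\rho(M,\psi)$ differs by at most $1$ from $\pm2nx(q-x)/q$, with a sign that depends only on conventions \cite[Lemma 3.1]{CG1}.
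\item[(c)] Let two disjoint solid tori in $M$ be identified by an orientation-reversing diffeomorphism that respects $\psi$. Removing their interiors and gluing their boundaries changes $\rho$ by at most $2$. Indeed, the two manifolds are joined by a cobordism with one 1-handle and one 2-handle, over which $\psi$ extends. Its two intersection forms have rank at most one.
\end{itemize}

The next lemma is a weak form of Gilmer's bound \cite{Gi}. We include a proof, which needs no splitting of the linking form.

\begin{lemma}\label{lem:cg}
If $K$ bounds a locally flat surface $F\subset B^4$ of genus $h$, there is a subspace $U\subset V(K)$ with $\dim U\geq\frac12\dim V(K)-h$ and $|\rho(K,\chi)|\leq8h$ for all $\chi\in U$.
\end{lemma}
\begin{proof}
The double cover $W$ of $B^4$ branched along $F$ has $b_1=b_3=0$ and $b_2=2h$. Let $I$ be the image of $H_1(Y)\to H_1(W)$, and $U=\Hom(I,\F_q)$. In the exact sequence
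\[
H_2(W)\to H_2(W,Y)\xrightarrow{\partial}H_1(Y)\to I\to0,
\]
we have $H_2(W,Y)\cong\Z^{2h}\oplus T$ with $T=\Ext(H_1(W),\Z)$. By duality, $\partial|_T$ is the restriction map to $\Ext(H_1(Y),\Z)$, so $\partial T\cong\Ext(I,\Z)\cong I$. Counting generators of $q$-primary parts gives $\dim V(K)\leq 2h+2\dim U$.

Let $\chi\in U$, and extend it to a homomorphism $H_1(W)\to\Z/q^a\subset\Q/\Z$. The surface $F$ has a normal bundle $\nu F$ \cite[Section 9.3]{FQ}. Trivialise it so that curves in $F\times\{1\}$ have linking number zero with $F$. A homomorphism from $H_1(F)$ to a cyclic group lifts to $\Z$, and hence extends over some handlebody $B$ with boundary $F\cup D^2$. Choose $B$ in this way for the restriction of $\chi$ to the branch surface, and set
\[
X_0=(B^4\setminus\nu F)\cup_{F\times S^1}(B\times S^1).
\]
Then $H_1(X_0)=\Z$. The double cover $X$ of $X_0$ has boundary $M$, and $\psi=(\chi,\phi)$ extends over $X$. The Euler characteristic of $X$ is $4h$. The meridian generates $H_1(X;\Q)=\Q$, so $b_3(X)=0$ and $b_2(X)=4h$.

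It remains to bound the twisted homology, which we do as in \cite{CG2}. Let $X_\infty$ be the infinite cyclic cover of $X_0$. Since $H_1(X_0)=\Z$, the deck transformation minus the identity is onto on $H_1(X_\infty;\F_q)$. This finitely generated module over a Laurent polynomial ring is therefore torsion, hence finite. Let $\widetilde X\to X_\infty$ be the $\Z/q^a$-cover defined by $\chi$. As $\F_q[\Z/q^a]$ is an iterated extension of trivial modules, $H_1(\widetilde X;\F_q)$ is finite too. Up to homotopy, the chain complex of $\widetilde X$ is finite and free over $\Z[t^{\pm1}]$, and we have shown that it has no first homology over $\F_q(t)$. Ranks of matrices can only drop modulo $q$, so it has none over $\C(t)$ either. In particular, the direct summand $H_1(X;\C(t))$ vanishes. The twisted groups $H_0$ of $X$ and of $M$ vanish as well, and by duality so does $H_3(X;\C(t))$. Thus $H_2(X;\C(t))$ has dimension $4h$, and $|\rho(K,\chi)|\leq 4h+4h$.
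\end{proof}

Now fix a Seifert surface $\Sigma$ of a knot $K$, and disjoint discs $D_1,\dots,D_r\subset S^3$ whose interiors each meet $\Sigma$ transversely in one proper arc and whose boundaries avoid $\Sigma$. Let $\ell_i(x)$ be the intersection number of $x\in H_1(\Sigma)$ with the $i$-th arc. For $w\in(2q\Z)^r$, insert $w_i$ half twists at $D_i$, with the sign chosen so that $Q(x,x)$ increases by $\sum_i w_i\ell_i(x)^2$. Call the resulting knot $K(w)$. The radical $V\subset H_1(\Sigma;\F_q)$ of $Q$ modulo $q$ does not depend on $w$. For a subspace $U\subset V^m$, let $s_i(U)$ be the number of indices $c\in\{1,\dots,m\}$ for which the functional $u\mapsto\ell_i(u_c)$ is non-zero on $U$.

\begin{lemma}\label{lem:average}
There is a constant $C$ such that for all $w$ and $m$ there is a subspace $U\subset V^m$ with
\begin{gather}
\dim U\geq\tfrac m2\dim V-g_t(K(w)^m),\label{eq:dim}\\
\Bigl|\sum_i w_i\,s_i(U')\Bigr|\leq Cm\quad\text{for every subspace }U'\subset U.\label{eq:balance}
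\end{gather}
\end{lemma}
\begin{proof}
A lift of $S^3\setminus\Sigma$ to $Y$ carries $H_1(Y)$, with relation matrix $Q$. So $V(K)$ is identified with $V$: the character of $v$ is $\lk(v,\cdot)$ on that lift. Likewise $V(K(w))=V$.

The curve $\partial D_i$ has two lifts to $M$. Let $T$ be a tubular neighbourhood of one of them, with meridian $\mu$ and lifted longitude $\lambda$. The homomorphism $\psi$ belonging to $v$ satisfies $\psi(\mu)=0$ and $\psi(\lambda)=(\pm\ell_i(v)/q,0)$. Twisting replaces $T$ by a solid torus $T'$ with meridian $\mu\mp\frac12w_i\lambda$, over which $\psi$ extends. This replacement is the operation (c), applied to the disjoint union of $M$ and $T'\cup-T$. The latter manifold is $\pm\frac12w_i$-surgery on an unknot with meridian $\lambda$. Twisting preserves the linking numbers with $v$ modulo $q$, so after all $2r$ replacements we arrive at the character of $K(w)$ belonging to $v$. Put $b(x)=2x(q-x)/q^2$ for $0\leq x<q$, viewed as an even function on $\F_q$. By (b) and (c), there is a universal sign $\varepsilon$ with
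\[
\Bigl|\rho(K(w),v)-\rho(K,v)-\varepsilon\sum_i w_i\,b(\ell_i(v))\Bigr|\leq6r .
\]
Let $U$ be the subspace that Lemma~\ref{lem:cg} provides for a surface of minimal genus bounded by $K(w)^m$. This genus is at most $m\,g(\Sigma)$. By (a), there is a constant $C_0$, independent of $w$ and $m$, with
\[
\Bigl|\sum_i w_i\sum_{c=1}^m b(\ell_i(u_c))\Bigr|\leq C_0m\quad\text{for all }u\in U.
\]
Average over $u\in U'$. A non-zero functional takes all values equally often, and $b(0)=0$. So the inner sum has mean $\bar b\,s_i(U')$, where $\bar b>0$ is the mean of $b$.
\end{proof}

Since $s_i\leq m$, we may add fixed constants to the $w_i$ in \eqref{eq:balance}, at the price of enlarging $C$. Below, $w_i$ will be the total signed number of half twists in a band, and $C,C'$ will be independent of $N$ and $m$. We begin with the simpler family.

\begin{proof}[Proof of Theorem~\ref{thm:composite}]
For odd $a$, the knot $P(a,a,a)$ bounds two discs joined by three bands of $a$ half twists each. On the homology $\{x\in\Z^3: x_1+x_2+x_3=0\}$ of this surface, $Q(x,x)=a\sum x_i^2$. A curve through two of the bands is an unknot of framing $a$. Let $\Sigma$ be the resulting genus two surface of $P_N$. In $\Sigma^N$, take the connected sum of one such curve of framing $N^2$ and $N$ curves of framing $-N$. By (S), $\delta_s(P_N)\geq1/N$. This is the construction of \cite[Lemma 6]{BL}.

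Apply Lemma~\ref{lem:average} with $q=3$ and a disc across each of the six bands. Here $\dim V=4$. Let $s_+$ and $s_-$ be the sums of the $s_i$ over the bands of the first and of the second summand. Then $|N^2s_+(U')-Ns_-(U')|\leq Cm$ for all $U'\subset U$. Since $s_-(U)\leq3m$, we get $s_+(U)\leq(3/N+C/N^2)m$. Let $U'\subset U$ be the subspace of elements that vanish on all $m$ copies of the first summand. Its codimension is at most $s_+(U)$. Moreover $s_+(U')=0$, and so $\dim U'\leq s_-(U')\leq Cm/N$. By \eqref{eq:dim},
\[
2m-g_t(P_N^m)\leq\dim U\leq C'm/N .
\]
This is the upper bound. Density follows because $\delta_t(K^r)=r\,\delta_t(K)$, and likewise for $\delta_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Fix integers $j\geq k\geq0$ and an odd $d\geq1$. For every positive $N\equiv5\pmod{10}$ we construct a prime alternating knot $K$ of genus $g=j+k+1$ with
\begin{equation}\label{eq:goal}
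\frac12+\frac kd\ \leq\ \delta_s(K)\ \leq\ \delta_t(K)\ \leq\ \frac12+\frac kd+\frac{C'}N .
\end{equation}
The fractions $k/d$ are dense in $[0,\infty)$, and $k=0$ is possible in every genus. Together with Theorem~\ref{thm:gap}, and the trefoil for the value $0$, this proves the theorem.

\smallskip\noindent\emph{The knots.}
Let $G_i$ be the plane fan with vertices $o,v_0,\dots,v_i$, with a \emph{rim edge} from $v_{r-1}$ to $v_r$ for $1\leq r\leq i$, and with two parallel \emph{spokes} from $o$ to each $v_r$. The spokes at $v_0$ are called $\alpha,\alpha'$ in $G_j$ and $\beta,\beta'$ in a separate copy of $G_k$. All other spokes are called \emph{ordinary}. Put $L=dN$, and subdivide the edges into paths of the following lengths:
\[
\begin{array}{c|cccc}
 &\alpha\text{ or }\beta&\alpha'\text{ or }\beta'&\text{ordinary spokes}&\text{rim edges}\\ \hline
G_j&4L-7&5&L&2L\\
G_k&2L-7&5&N&10
\end{array}
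\]
Spokes have odd length and rim edges have even length, so both subdivided graphs are bipartite. They are therefore the Seifert graphs of special alternating diagrams. Choose opposite crossing signs for the two diagrams, so that $Q$ is positive definite for $G_j$ and negative definite for $G_k$. Draw the first diagram inside and the second outside a common Seifert circle $S$, which represents $o$ in both. Attach the spokes to $S$ in the cyclic order
\[
\alpha,\quad\beta,\quad\alpha',\quad\text{ordinary spokes of }G_j,\quad\beta',\quad\text{ordinary spokes of }G_k .
\]
The resulting diagram $D$ is alternating, as the crossings on the two sides of $S$ have opposite signs. Its number of components depends only on the parities of the lengths. Spokes of length $1$ and rim edges of length $0$ give, up to mirror image, the closure of the braid $\sigma_1\sigma_2^{-1}\sigma_1^{2j+1}\sigma_2^{-2k-1}$, whose permutation is a 3-cycle. Hence $D$ represents a knot $K$.

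A circle that meets $D$ in two points, and has crossings on both sides, splits the Seifert graph at a cut vertex. The only cut vertex is $S$, where the two blocks $G_j$ and $G_k$ meet. Their spokes interleave along $S$, so no such circle exists. Thus $D$ is reduced and prime, and $K$ is prime by \cite{Me}. The canonical surface $\Sigma$ has minimal genus and first Betti number $(2j+1)+(2k+1)$, so $g(K)=j+k+1$.

\smallskip\noindent\emph{The first inequality in \eqref{eq:goal}.}
Delete the rim bands from $\Sigma$. What remains is a boundary connected sum, along the central disc, of
\begin{itemize}
\item a plumbing $P$ of two unknotted annuli of framings $2L-1$ and $1-L$,
\item $j$ unknotted annuli of framing $L$ and $k$ unknotted annuli of framing $-N$.
\end{itemize}
The two curves in $P$ that run once along each annulus have framings $L\pm1$. They are unknotted: their knot types do not depend on the twisting of the annuli, and without twisting they are $(1,\pm1)$-curves on a standard torus. So the boundary connected sum of two copies of $P$ contains a non-separating unknot of framing $(L-1)+(1-L)=0$. Similarly, the cores of one annulus of framing $L$ and of $d$ annuli of framing $-N$ add up to an unknot of framing zero.

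The surface $\Sigma^{2d}$ contains the boundary connected sum of $2d$ copies of all these summands. They are attached along one boundary component, and can therefore be permuted by an isotopy. Form $d$ groups of two copies of $P$, and $2k$ groups of one positive and $d$ negative annuli. There are enough positive annuli because $j\geq k$. The groups lie in disjoint balls, so they provide an unlink of $d+2k$ homologically independent curves of framing zero. By (S), $\delta_s(K)\geq(d+2k)/(2d)$.

\smallskip\noindent\emph{The last inequality in \eqref{eq:goal}.}
A class $x\in H_1(\Sigma)$ is a pair of cycles in $G_j$ and $G_k$, with a coefficient $x_e$ on each edge $e$. Let $w_e$ be the length of $e$, taken with a minus sign in $G_k$. In a Murasugi sum, the mixed terms of $Q$ are given, up to a common sign, by the intersection numbers in the summing disc. By our choice of cyclic order,
\[
Q(x,x)=\sum_e w_ex_e^2\pm2x_\alpha x_\beta\ \equiv\ 3x_\alpha^2\pm2x_\alpha x_\beta-3x_\beta^2\pmod5 .
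\]
The binary form on the right has determinant $-10\equiv0$. For $q=5$, the radical $V$ is thus the hyperplane $3x_\alpha\pm x_\beta=0$, of dimension $2g-1$.

The lengths are independent of $N$ modulo $10$, so Lemma~\ref{lem:average} applies, with a disc across the band of each edge. Let $U\subset V^m$ be the subspace it provides. We have $s_\alpha=s_\beta$ on every subspace of $V^m$, and $w_\alpha+w_\beta=2L$. Put
\[
s_+=s_\alpha+\sum_{\substack{e\text{ rim edge}\\ \text{of }G_j}}s_e+\frac12\sum_{\substack{e\text{ ordinary}\\ \text{in }G_j}}s_e,
\qquad
s_-=\sum_{\substack{e\text{ ordinary}\\ \text{in }G_k}}s_e .
\]
Absorbing the edges of constant length into $C$, we can write \eqref{eq:balance} as
\[
|2L\,s_+(U')-N\,s_-(U')|\leq Cm\quad\text{for all }U'\subset U .
\]
Since $s_-(U)\leq2km$, it follows that $s_+(U)\leq(k/d+C/N)m$.

Let $U'\subset U$ be the subspace of elements whose $m$ components all vanish on $G_j$. We claim that its codimension is at most $s_+(U)$. First require the coefficients of $\alpha$ and of the rim edges of $G_j$ to vanish. The number of these conditions is counted by the first two terms of $s_+(U)$. After that, the cycle condition at $v_0$ kills the coefficient of $\alpha'$, and the cycle condition at $v_r$ makes the coefficients of its two spokes equal up to sign. So each pair of ordinary spokes, in each component, costs at most one more condition. It costs none unless both coefficients are non-zero functionals on $U$. This proves the claim.

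Now $s_+(U')=0$, whence $s_-(U')\leq Cm/N$. On $U'$ the coefficients of $\beta$ vanish along with those of $\alpha$. The edge $\beta'$ and the rim of $G_k$ form a tree, so an element of $U'$ is determined by its coefficients on the ordinary spokes of $G_k$. Therefore $\dim U'\leq s_-(U')$. By \eqref{eq:dim},
\[
m\Bigl(g-\frac12\Bigr)-g_t(K^m)\leq\dim U\leq\Bigl(\frac kd+\frac{2C}N\Bigr)m .
\]
Dividing by $m$ and letting $m\to\infty$ completes the proof of \eqref{eq:goal}.
\end{proof}

\section{Applications and examples}
Homogeneity entered Theorem~\ref{thm:gap} only through the Seifert form. Under the hypotheses of the next proposition, Feller and Lewark \cite[Section 2]{FL} proved $\delta_t>0$.

\begin{prop}
Let $K$ be any knot with $|\sigma(K)|<2g(K)$. If the first homology of its double branched cover can be generated by fewer than $2g(K)$ elements, then $\delta_t(K)\geq1/2$.
\end{prop}
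\begin{proof}
On a minimal Seifert surface, $Q$ is indefinite. It presents that homology group, so no prime divides it. Apply Lemmas~\ref{lem:reduce} and~\ref{lem:ranktwo} and (F).
\end{proof}

The optimal bound can also be found before passing to the limit.

\begin{prop}
Let $m\geq1$. The minimum of $g(K^m)-g_t(K^m)$ over all prime alternating knots $K$ with $|\sigma(K)|<2g(K)$ is $m/2-1$ if $m\equiv2\pmod4$, and $\lfloor m/2\rfloor$ otherwise.
\end{prop}
\begin{proof}
A prime alternating diagram of such a knot has crossings of both signs. By \cite[Lemma 3(ii)]{BL}, its Seifert form restricts to $\left(\begin{smallmatrix}p&1\\0&-n\end{smallmatrix}\right)$, with $p,n>0$, on some subgroup. Lemma~\ref{lem:ranktwo} gives $g_t(K^4)\leq g(K^4)-2$, and the proof of \cite[Lemma 5(ii)]{BL} gives $g_t(K^3)\leq g(K^3)-1$. By subadditivity, the minimum is at least the stated number.

Conversely, consider the twist knot $K_n$, with Seifert matrix $\left(\begin{smallmatrix}1&1\\0&-n\end{smallmatrix}\right)$, for $n\equiv5\pmod9$. Its determinant $4n+1$ is divisible by $3$ exactly once. Apply Lemma~\ref{lem:average} with $q=3$ and one disc across the second band. The radical $V$ is spanned by $(1,1)$, so $\dim U\leq s_1(U)\leq Cm/(2n)$. For $n$ large compared to $m$ we get $U=0$, and so $g_t(K_n^m)\geq m/2$.

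It remains to show that equality forces $4\mid m$. Assume equality, and use the notation of the proof of Lemma~\ref{lem:cg}. As $U=0$, neither $I$ nor $\partial T$ has 3-torsion. So the intersection form $R$ of $W$, of rank $m$, presents the group $(\Z/3)^m$ after localising at $3$. Hence $R=3R'$ with $\det R'$ prime to $3$. Glue $W$ to the double cover of $B^4$ branched along the pushed-in Seifert surface. Both pieces have signature $\sigma(K_n^m)=0$. The intersection form of the closed manifold is unimodular of signature zero, so $R$ and $Q^{\oplus m}$ are Witt equivalent over $\Q$. The first residue homomorphism at $3$ takes values in the Witt group of $\F_3$, which is cyclic of order four \cite[Chapter IV]{MH}. It sends $R$ to zero, and $Q\cong\langle2,-2(4n+1)\rangle$ to a generator. Thus $4\mid m$.
\end{proof}

\begin{example}
By Theorem~\ref{thm:gap}, every twist knot $K_n$ with $n\geq1$ satisfies $\widehat{g}_t(K_n)\leq1/2$, without any condition on Pell's equation. With Iltgen's lower bound, it follows that $\widehat{g}_t(K_n)$ converges to $1/2$ as $n\to\infty$.
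\end{example}

\begin{example}
In the proof of Theorem~\ref{thm:dense}, take $d>2k$ and $N$ large. Then $\delta_t(K)<1$, and since $g_t\geq\widehat{g}_t$, we obtain $g_t(K)=g(K)=j+k+1$. On the other hand, $|\sigma(K)|=2(j-k)$. So in every positive genus there are prime alternating knots of non-maximal signature with $g_t=g$, and in every odd genus their signature can be zero. Baader and Lewark list such knots in genus two, and expected them to exist in higher genus \cite[Examples 10]{BL}.
\end{example}

\end{document}
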